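# Compact extensions without ergodicity: a universal cocycle, complete invariants, and a Peter–Weyl theorem for all compact groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edeko, Jamneshan and Kreidler represented every relatively ergodic extension with relative discrete spectrum as a skew-product by a bundle of compact homogeneous spaces. We remove relative ergodicity, allow a nonsingular base, and show that one group bundle and one cocycle serve all extensions of a given base. We determine all factor maps and obtain complete isomorphism invariants. In topological dynamics we answer their question on non-open subgroup bundles, and we characterize open pseudoisometric extensions spectrally over an arbitrary base. The main tool is a Peter–Weyl theorem for compact groupoids that needs neither openness nor a Haar system.

## 1. Introduction

### 1.1 Setting

Throughout, $G$ is an arbitrary discrete group and compact spaces are Hausdorff. No countability assumptions are made.

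A *bundle* is a continuous surjection $Z\to M$ of compact spaces. It is *open* if this map is open. We write $Z_m$ and $Z_C$ for the parts over a point $m$ and a set $C$. Sections are continuous. A *group bundle* $H\to M$ has groups as fibres, with continuous multiplication, inversion and unit. A *subgroup bundle* is a closed set $U\subseteq H$ meeting each fibre in a subgroup; it is called open if the map $U\to M$ is open. An *$H$-space* is a bundle $Z\to M$ with a continuous fibrewise action of $H$.

For a compact $G$-space $L$, let $\kappa:L\to M=L_{\rm fix}$ be the factor defined by the invariant continuous functions. A *cocycle* is a continuous map $c:G\times L\to H$ with $c(t,l)\in H_{\kappa l}$ and $c(st,l)=c(s,tl)c(t,l)$. The *skew-product* $L\ltimes_c Z$ is the fibre product $L\times_M Z$ with the action
$$t(l,z)=(tl,c(t,l)z).$$

Let $q:K\to L$ be an open extension, that is, an open equivariant bundle. A *spectral module* is a closed, invariant, finitely generated, projective $C(L)$-submodule of $C(K)$. As in [EJK], $q$ has *relative discrete spectrum* if the spectral modules separate the points of $K$.

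A *system* $X$ is a probability space with an action $f\mapsto f\circ t$ of $G$ on $\mathrm L^\infty(X)$ by $*$-automorphisms. It is an *extension* of a system $Y$ if $\mathrm L^\infty(Y)$ is a unital $*$-subalgebra of $\mathrm L^\infty(X)$, with the same action and integral, and the conditional expectation $E_Y$ is equivariant. If $Y$ is measure-preserving, these are exactly the usual measure-preserving extensions.

A *factor map* $X\to X'$ over $Y$ is an equivariant, integral-preserving $*$-homomorphism $\mathrm L^\infty(X')\to \mathrm L^\infty(X)$ that is the identity on $\mathrm L^\infty(Y)$. The extension $X$ has *relative discrete spectrum* if the finitely generated invariant $\mathrm L^\infty(Y)$-submodules of $\mathrm L^\infty(X)$ have dense union in $\mathrm L^2(X)$. It is *relatively ergodic* if all its invariant functions come from $Y$.

A *Stone model* is a compact space $N$ with a Radon probability measure $\nu$ such that $C(N)\to \mathrm L^\infty(\nu)$ is bijective. Every system has one, namely the spectrum of its $\mathrm L^\infty$ algebra.

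### 1.2 Previous results

Mackey [Ma] and Zimmer [Zi] represented ergodic extensions with relative discrete spectrum as homogeneous skew-products. Ellis [El] removed the countability assumptions; see also [JT, Ja]. Austin [Au] treated relatively ergodic extensions and their factors for locally compact second countable groups acting on standard spaces. For a one-point base there are classification theorems of Edeko [Ed] ($G=\mathbb Z$) and Hermle–Kreidler [HeK] (ergodic systems).

For arbitrary groups and spaces, the strongest result I know is that of Edeko, Jamneshan and Kreidler [EJK, Theorem 1.2]. It says that a *relatively ergodic, measure-preserving* extension has relative discrete spectrum if and only if it is a skew-product by $H/U$ with $H$ and $U$ open. The bundle $H$ and the cocycle depend on the extension, and no uniqueness is asserted.

Their topological version, over Stonean (extremally disconnected compact) bases, is not an equivalence. One direction needs $U$ to be open, and [EJK, Remark 4.28] asks whether this hypothesis can be dropped.

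Edeko and Kreidler [EK] characterized open pseudoisometric extensions by spectral modules when $L_{\rm fix}$ is a point. Anglewitz, Hermle and Kreidler [AHK] recently classified relatively ergodic actions of open *abelian* group bundles with relative discrete spectrum. They note that the right notion of relative discrete spectrum for factor maps without irreducibility conditions is still missing.

The Peter–Weyl theorem of [EJK] concerns open group bundles. Trentinaglia [Tr] proved local extension of representations for proper groupoids with a continuous Haar system, which also forces openness.

### 1.3 New results

A *representation* of a group bundle $\Pi$ is a continuous map $\rho:\Pi\to \mathrm U(d)$ that is multiplicative on fibres. For a Stonean $G$-space $L$, a *universal pair* consists of an open group bundle $\Pi\to M$ and a cocycle $c:G\times L\to\Pi$ with the following two properties.

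* **(U1)** Every invariant continuous function on $P=L\ltimes_c\Pi$ factors through $M$.
* **(U2)** Every continuous cocycle $u:G\times L\to\mathrm U(d)$ has the form $u(t,l)=b(tl)\rho(c(t,l))b(l)^{-1}$, with $\rho$ a representation of $\Pi$ and $b:L\to \mathrm U(d)$ continuous.

We prove that a universal pair exists and is unique up to isomorphism and cohomology.

Now let $Y$ be a system with Stone model $L$, and fix a universal pair. Give $M$ the image measure. A *datum* $(N,U)$ consists of

* a Stone model $(N,\nu)$ with a continuous measure-preserving map $\pi:N\to M$, and
* an open subgroup bundle $U$ of $\Pi_N=N\times_M\Pi\to N$.

Put $X(N,U)=L\ltimes_c(\Pi_N/U)$, so that
$$t(l,n,hU_n)=(tl,\,n,\,c(t,l)hU_n).$$
Its measure is the relatively independent product on $L\times_MN$, combined with Haar measure on each $\Pi_{\pi n}/U_n$.

**Theorem A.** *Let $Y$ be any system.*

1. *An extension of $Y$ has relative discrete spectrum if and only if it is isomorphic over $Y$ to $X(N,U)$ for some datum. The invariant algebra of $X(N,U)$ is $C(N)$.*
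2. *The factor maps $X(N,U)\to X(N',U')$ over $Y$ are exactly those induced by maps*
$$(l,n,hU_n)\mapsto(l,\theta n,h\,a(n)U'_{\theta n}).$$
*Here $\theta:N\to N'$ is a continuous measure-preserving map over $M$, and $a$ is a section of $\Pi_N$ with $a(n)^{-1}U_na(n)\subseteq U'_{\theta n}$.*
3. *$X(N,U)$ and $X(N',U')$ are isomorphic over $Y$ if and only if there is a measure-preserving homeomorphism $\theta:N\to N'$ over $M$ such that $U_n$ and $U'_{\theta n}$ are conjugate for every $n$.*
4. *The relatively ergodic extensions with relative discrete spectrum are the $X(M,U)$. They are classified by the open subgroup bundles of $\Pi$ up to fibrewise conjugacy. The map $V\mapsto \mathrm L^\infty(X(M,V))$ is an order-reversing bijection from the open subgroup bundles $V\supseteq U$ to the invariant von Neumann algebras between $\mathrm L^\infty(Y)$ and $\mathrm L^\infty(X(M,U))$.*

The representation theorem of [EJK] is the measure-preserving case $N=M$ of part 1. Its converse is strengthened in Proposition 6.1. If $Y$ is ergodic, then $\Pi$ is a single compact group, even for non-ergodic extensions. If $Y$ is a point, $\Pi$ is the Bohr compactification of $G$.

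Adjoining the invariant functions of $X$ to $Y$ and then applying [EJK] does not characterize relative discrete spectrum over $Y$. For example, $(x,y)\mapsto(x,x+y)$ on $\mathbb T^2$ is a group extension of its invariant factor, but it does not have discrete spectrum.

**Theorem B.** *Let $L$ be Stonean, with universal pair $(\Pi,c)$. For an open extension $K\to L$ the following are equivalent.*

* (a) *It has relative discrete spectrum.*
* (b) *It is a skew-product for some group bundle $H$, some $H$-space and some cocycle.*
* (c) *It is isomorphic to $L\ltimes_cZ$ for an open $\Pi$-space $Z$.*

*For open $\Pi$-spaces $Z,Z'$, the continuous $G$-maps $L\ltimes_cZ\to L\ltimes_cZ'$ over $L$ are exactly those induced by continuous $\Pi$-maps $Z\to Z'$. Moreover, $(L\ltimes_cZ)_{\rm fix}=Z/\Pi$.*

*In particular, the extensions in (a) with $K_{\rm fix}=M$ are exactly the $L\ltimes_c\Pi/U$, with $U$ an arbitrary subgroup bundle. Two of them are isomorphic if and only if their subgroup bundles are conjugate by a section of $\Pi$.*

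If $H$ is open, then so is $H/U$ for every subgroup bundle $U$. Hence (b)$\Rightarrow$(a) answers the question in [EJK, Remark 4.28] affirmatively.

Over an arbitrary compact base, we say that an open extension $q:K\to L$ has *local relative discrete spectrum* if any two points of a fibre $K_l$ are separated by a spectral module of $K_C\to L_C$, for some closed neighbourhood $C\subseteq M$ of $\kappa l$. It is *pseudoisometric* if there is a family of continuous invariant functions on $K\times_LK$ which are pseudometrics on each fibre and jointly separate its points.

**Theorem C.** *For any open extension $q:K\to L$ the following are equivalent.*

* (a) *It has local relative discrete spectrum.*
* (b) *It is pseudoisometric.*
* (c) *There are a compact groupoid $\mathcal G$ with unit space $L$, acting on $K$ along $q$, and a continuous map $\gamma:G\times L\to\mathcal G$ with $tx=\gamma(t,qx)x$.*

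*If $L_{\rm fix}$ is totally disconnected, these conditions are equivalent to relative discrete spectrum, and the spectral modules then span a dense subspace of $C(K)$.*

Finally, let $\mathcal G$ be any compact groupoid, with unit space $B$, source $s$ and range $r$. Its orbit relation is closed, so its orbit space $\Omega$ is compact Hausdorff. Let $\mathcal G$ act continuously on a bundle $Z\to B$. For $C\subseteq\Omega$, a subscript $C$ denotes the part over $C$.

**Theorem D.** *Let $b\in B$, let $\rho_0$ be a continuous unitary representation of the isotropy group at $b$ on $\mathbb C^d$, and let $F_0:Z_b\to\mathbb C^d$ be continuous and equivariant. Then the orbit of $b$ has a closed neighbourhood $C\subseteq\Omega$ such that*

* *$\rho_0$ extends to a continuous unitary representation $\rho$ of $\mathcal G_C$ on a Hermitian vector bundle $E\to B_C$;*
* *$F_0$ extends to a continuous equivariant map $F:Z_C\to E$.*

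*The functions $\xi(F)$, for all such $F$ and all sections $\xi$ of $E^*$ supported over the interior of $C$, span a dense subspace of $C(Z)$ when extended by zero.*

### 1.4 Standard facts

We use the classical Peter–Weyl, Stone–Weierstrass and Serre–Swan theorems, and the following facts.

* **(F1)** Every bundle over a Stonean space has a section [Gl].
* **(F2)** In a bundle, an open set containing $Z_m$ contains $Z_C$ for a neighbourhood $C$ of $m$. In an open bundle, $m\mapsto Z_m$ is Vietoris continuous, so fibrewise maxima and minima of continuous functions are continuous. Pull-backs of open bundles are open.
* **(F3)** If $L$ is Stonean, then so is $M$, and $\kappa$ is open [EJK, Lemma 4.4].
* **(F4)** The Haar measures of an open group bundle vary weak$^*$ continuously (Renault; see [EJK, Proposition 3.5]).
* **(F5)** A Stone model is Stonean, and its Borel null sets are exactly the nowhere dense Borel sets. The fixed factor of the Stone model of a system is the Stone model of its invariant algebra. A continuous measure-preserving map between Stone models is open: the image of a clopen set $V$ is the closure of the open set where the conditional expectation of $1_V$ is positive.

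The use of Stone models and Gleason sections follows [El, EJK].

## 2. Proof of Theorem D

Repeated averaging of almost representations is classical; see [Ka, BOT, Tr]. Without a Haar system, averages over different orbits need not fit together continuously. We therefore average on each orbit separately, extend the results to neighbourhoods, and patch them, in the spirit of Michael's selection theorem. The point is that patching creates only a quadratic error.

We need one estimate. If random matrices $a,a'$ stay within $\varepsilon$ of constant matrices, subtracting those constants gives
$$\|\mathbb E(aa')-\mathbb E(a)\mathbb E(a')\|\le2\varepsilon^2.\tag{1}$$

**Step 1: extension to one orbit.** Let $\omega_0$ be the orbit of $b$, let $H$ be the isotropy group at $b$, and let $Q=s^{-1}(b)$. The group $H$ acts freely on $Q$ on the right.

For $p_0\in Q$, extend $p_0h\mapsto\rho_0(h)$ to a continuous matrix function $T$ on $Q$. The average $W(p)=\int_HT(ph)\rho_0(h)^*\,dh$ satisfies $W(p_0)=1$ and
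$$W(ph)=W(p)\rho_0(h).$$
Stack finitely many such functions to obtain one that is injective everywhere, and replace it by $W(W^*W)^{-1/2}$. This gives a continuous family of isometries $W(p):\mathbb C^d\to\mathbb C^n$ satisfying the same identity.

For $p,p'\in Q$ and $z\in Z_b$, set
$$\rho(p'p^{-1})=W(p')W(p)^*,\qquad F(pz)=W(p)F_0(z).$$
These maps are well defined. They are continuous because $Q\times Q\to\mathcal G_{\omega_0}$ and $Q\times Z_b\to Z_{\omega_0}$ are quotient maps. They give the required extensions over $\omega_0$, with $E_{r(p)}$ the range of $W(p)$.

By Tietze's theorem and functional calculus, the projections onto these ranges extend to a continuous field of projections over a closed neighbourhood $C$ of $\omega_0$. Let $E\subseteq B_C\times\mathbb C^n$ be its range.

**Step 2: extension of the representation.** We consider continuous families of operators $\phi(x):E_{s(x)}\to E_{r(x)}$. A family on a closed subset of $\mathcal G_C$ extends to $\mathcal G_C$ without increasing its supremum norm: extend the matrix entries, retract radially, and compress by the projections. Put
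$$\operatorname{def}(\phi)=\sup\|\phi(xy)-\phi(x)\phi(y)\|,$$
the supremum being over composable pairs.

Extend $\rho$ in this way, shrink $C$, and take polar parts. After shrinking $C$ again, (F2) gives a unitary family $\phi$ extending $\rho$ with $\operatorname{def}(\phi)\le1/50$. From now on $C$ is fixed.

*Claim. If $\phi$ is a unitary family extending $\rho$ with $\operatorname{def}(\phi)\le\varepsilon$, where $0<\varepsilon\le1/50$, then there is another such family $\phi'$ with $\|\phi'-\phi\|\le2\varepsilon$ and $\operatorname{def}(\phi')\le\varepsilon/2$.*

For each $\omega\in C$, choose a unit in that orbit, with source fibre $Q_\omega$ and isotropy group $H_\omega$. Define a continuous family on $\mathcal G_\omega$ by
$$\psi_\omega(p'p^{-1})=\int_{H_\omega}\phi(p'h)\phi(ph)^*\,dh\qquad(p,p'\in Q_\omega).$$
The integrand is unitary and lies within $\varepsilon$ of $\phi(p'p^{-1})$. The product of the integrands for $p''p'^{-1}$ and $p'p^{-1}$ is the integrand for $p''p^{-1}$. So (1) gives, over $\omega$,
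$$\|\psi_\omega-\phi\|\le\varepsilon,\qquad \operatorname{def}(\psi_\omega)\le2\varepsilon^2,\qquad\|1-\psi_\omega^*\psi_\omega\|\le2\varepsilon^2.$$
Also $\psi_{\omega_0}=\rho$.

Extend $\psi_\omega$ to $\mathcal G_C$, keeping the first bound. By (F2), the other two bounds hold with $3\varepsilon^2$ over an open neighbourhood $O_\omega$ of $\omega$ in $C$. We may assume that $\omega_0\notin O_\omega$ for $\omega\ne\omega_0$.

Take a finite partition of unity $(\chi_i)$ on $C$ subordinate to sets $O_{\omega_i}$, and put $\psi=\sum_i\chi_i\psi_{\omega_i}$. Then $\psi$ extends $\rho$ and $\|\psi-\phi\|\le\varepsilon$. The weights are the same at $x$, $y$ and $xy$. Applying (1) to these weights gives
$$\operatorname{def}(\psi)\le5\varepsilon^2,\qquad\|1-\psi^*\psi\|\le5\varepsilon^2.$$
Each $\psi(x)$ is invertible, being within $\varepsilon$ of a unitary. The polar part $\phi'=\psi(\psi^*\psi)^{-1/2}$ is therefore unitary, and $\|\phi'-\psi\|\le5\varepsilon^2$. Thus $\|\phi'-\phi\|\le2\varepsilon$ and
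$$\operatorname{def}(\phi')\le(20+5\varepsilon)\varepsilon^2\le\varepsilon/2.$$
This proves the claim.

Iterating the claim gives a uniformly convergent sequence. Its limit is a continuous unitary representation of $\mathcal G_C$ extending $\rho$, which we again call $\rho$.

**Step 3: extension of the equivariant map.** Extend $F$ to any continuous map $Z_C\to E$ over $B_C$. Suppose that its defect $\sup|F(xz)-\rho(x)F(z)|$ is at most $\varepsilon$, where $\varepsilon>0$. For $p\in Q_\omega$ and $z$ over the chosen unit of $\omega$, put
$$F_\omega(pz)=\int_{H_\omega}\rho(ph)F(h^{-1}z)\,dh.$$
This defines a continuous equivariant map on $Z_\omega$ within $\varepsilon$ of $F$. It equals $F$ when $\omega=\omega_0$.

Extend $F_\omega$ to $Z_C$, staying within $\varepsilon$ of $F$. Its defect is below $\varepsilon/2$ over a neighbourhood of $\omega$. Patching as in Step 2 gives a map within $\varepsilon$ of $F$, unchanged over $\omega_0$, with defect at most $\varepsilon/2$. Iteration converges uniformly to an equivariant extension.

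**Step 4: density.** By the classical Peter–Weyl theorem, the coordinates of the maps $F_0$ span a dense subspace of $C(Z_b)$. Irreducible $\rho_0$ suffice for this. Hence the span of the functions $\xi(F)$ is a $C(B)$-module whose restriction to every fibre is dense. A partition of unity on $B$ shows that it is dense in $C(Z)$. ∎

For an $H$-space $Z$, an *equivariant map* will mean a continuous $F:Z\to\mathbb C^d$ with $F(hz)=\rho(h)F(z)$ for some representation $\rho:H\to\mathrm U(d)$.

**Corollary 2.1.** *If $H$ is a group bundle over a totally disconnected $M$ and $Z$ is an $H$-space, then the coordinates of equivariant maps span a dense subspace of $C(Z)$.*

*Proof.* In Theorem D, take $C$ clopen and $E$ trivial. Extend $\rho$ by the identity and $F$ by zero. Equivariance is preserved by multiplication by $C(M)$, so Step 4 applies. ∎

## 3. Proof of Theorem C

**Lemma 3.1.** *Every spectral module $\Gamma$ of an open extension $q:K\to L$ is generated by the coordinates of a continuous map $F:K\to\mathbb C^n$ with the following properties. The spaces $E_l=\operatorname{span}F(K_l)$ form a vector bundle, and*
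$$F(tx)=u(t,qx)F(x)$$
*for a continuous cocycle of unitaries $u(t,l):E_l\to E_{tl}$.*

*Proof.* By Serre–Swan, $\Gamma$ is isomorphic to the module of sections of $E^*$, for a subbundle $E\subseteq L\times\mathbb C^n$. Let $f_1,\dots,f_n\in\Gamma$ correspond to the coordinate functionals, and put $f=(f_i)$. Then $f(x)\in E_{qx}$, and the isomorphism is $\xi\mapsto\xi(f)$.

Since $\Gamma$ is closed, the open mapping theorem gives $\|\xi(f)\|\ge\delta\|\xi\|$ for some $\delta>0$. Multiplying $\xi$ by bump functions at $l$ gives $\max_{K_l}|\xi(f)|\ge\delta|\xi(l)|$. So $f(K_l)$ spans $E_l$.

Invariance gives $f(tx)=A_t(qx)f(x)$ for continuous matrix functions $A_t$. The map $A_t(l):E_l\to E_{tl}$ is invertible, with inverse $A_{t^{-1}}(tl)$. It carries the absolutely convex hull $D_l$ of $f(K_l)$ onto $D_{tl}$.

By (F2), the convex bodies $D_l\subseteq E_l$ vary continuously. Let $Q(l)$ be the average of $vv^*$ over $D_l$ with respect to Lebesgue measure on $E_l$. Then $Q$ is continuous and positive definite on $E$, and
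$$Q(tl)=A_t(l)Q(l)A_t(l)^*.$$
Take $F=Q^{-1/2}f$ and $u(t,l)=Q(tl)^{-1/2}A_t(l)Q(l)^{1/2}$. The displayed identity says that $u$ is unitary. The cocycle identity holds because $F(K_l)$ spans $E_l$. ∎

**(a)$\Rightarrow$(b).** Apply the lemma to a spectral module over $C$. For nonnegative $\chi\in C(M)$ supported in the interior of $C$, the function $\chi(\kappa qx)|F(x)-F(y)|$, extended by zero, is a continuous invariant fibrewise pseudometric. These pseudometrics separate the points of each fibre.

**(b)$\Rightarrow$(c).** This is an Arzelà–Ascoli argument, as in [EK]. Let $\mathcal G$ be the groupoid of all homeomorphisms between fibres of $q$ that preserve each of the given pseudometrics. Identify them with their graphs in the compact Vietoris hyperspace of $K\times K$.

A closed set $R$ is such a graph exactly when both its projections are fibres and
$$p(x,y)=p(x',y')\quad\text{for all }(x,x'),(y,y')\in R$$
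for each given pseudometric $p$. The first condition is closed by (F2), and the second by continuity of $p$. So $\mathcal G$ is compact.

Source, range and inversion are continuous. So are the unit map and $\gamma(t,l)=t|_{K_l}$, by (F2). The action on $K$ has closed graph and is therefore continuous. Since $q$ is open, every point of a limit fibre can be approximated along a subnet from the approaching fibres. Continuity of the action thus shows that composition has closed graph, so it too is continuous.

**(c)$\Rightarrow$(a).** Fix $l\in L$, an irreducible representation $\rho_0$ of the isotropy group at $l$, and a nonzero continuous equivariant $F_0:K_l\to\mathbb C^d$. The coordinates of such maps span a dense subspace of $C(K_l)$. Theorem D gives extensions $\rho$ and $F$ over a closed neighbourhood $C'\subseteq\Omega$ of the orbit of $l$.

By irreducibility, $F(K_{l'})$ spans $E_{l'}$ for all $l'$ in this orbit. Since $q$ is open, we can shrink $C'$ so that, for some $\delta>0$,
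$$\max_{K_{l'}}|\xi(F)|\ge\delta|\xi|\qquad(l'\in L_{C'},\ \xi\in E_{l'}^*).$$
Hence $\xi\mapsto\xi(F)$ identifies the sections of $E^*$ with a closed, finitely generated, projective submodule of $C(K_{C'})$. This submodule is invariant because $F(tx)=\rho(\gamma(t,qx))F(x)$.

The map $L\to\Omega$ is $G$-invariant, so it factors through $M$. Taking for $C$ the preimage of $C'$ in $M$ proves (a).

Suppose finally that $M$ is totally disconnected. We may shrink $C$ to a clopen neighbourhood and extend the module by zero. The resulting spectral modules span a dense subspace on each fibre, and hence a dense subspace of $C(K)$. Conversely, relative discrete spectrum gives (a) with $C=M$. ∎

## 4. The universal pair

**Lemma 4.1.** *Let $p:Z\to M$ be a bundle over a Stonean space. Let $Z^\circ$ be the closure of the union of the images of its sections. Then $Z^\circ$ is an open bundle, and the values at $m$ of sections are dense in $Z^\circ_m$. If $Z$ is open, then $Z^\circ=Z$. If $Z$ is a group bundle, then $Z^\circ$ is a subgroup bundle.*

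*Proof.* Let $S$ be the union of the images. Take $z\in Z_m^\circ$ and an open neighbourhood $V$ of $z$ in $Z$. The set $p(V\cap S)$ is open, being the union of the sets $\sigma^{-1}(V)$ over all sections $\sigma$. Its closure $A=p(\overline{V\cap S})$ is therefore clopen, and it contains $m$.

By (F1), $\overline{V\cap S}\to A$ has a section. Extend it by any section over $M\setminus A$. Since the sets $\overline V$ form a neighbourhood base at $z$, both openness and fibrewise density follow.

If $Z$ is open, the same construction applies to any $z\in Z_m$, with $A=p(\overline V)=\overline{p(V)}$. So $Z^\circ=Z$. In a group bundle the sections form a group, so each $Z_m^\circ$ is the closure of a subgroup. ∎

**Proposition 4.2.** *Every Stonean $G$-space $L$ has a universal pair.*

*Proof.* We adapt the minimal cocycle argument of Mackey and Zimmer. Let $\mathbb U=\prod_u\mathrm U(d_u)$, the product over the set of all continuous cocycles $u:G\times L\to\mathrm U(d_u)$. Let $\mathbf u$ be the product cocycle, and let $G$ act on $L\times\mathbb U$ by $t(l,g)=(tl,\mathbf u(t,l)g)$.

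Call a closed invariant set $R\subseteq L\times\mathbb U$ a *reduction* if each fibre $R_l$ is a left coset of a subgroup depending only on $\kappa l$. The whole space is a reduction. By compactness, so is the intersection of a chain of reductions. Choose a minimal reduction $R$, with subgroups $\Pi_m$.

The set $\Pi=\bigcup_m\{m\}\times\Pi_m$ is compact, being the image of $R\times_LR$ under $(l,g,g')\mapsto(\kappa l,g^{-1}g')$. So it is a group bundle. By (F1), choose a continuous $b:L\to\mathbb U$ with $b(l)\in R_l$, and put
$$c(t,l)=b(tl)^{-1}\mathbf u(t,l)b(l)\in\Pi_{\kappa l}.$$
The coordinate projections of $\mathbb U$ give (U2). The map $(l,h)\mapsto(l,b(l)h)$ identifies $P=L\ltimes_c\Pi$ with $R$.

*Openness.* For each section $\tau$ of $\kappa$, the map $m\mapsto c(t,\tau m)$ is a section of $\Pi$. By (F3) and Lemma 4.1, the points $\tau m$ are dense in $L$. Thus $c$ takes values in $\Pi^\circ$, and $L\times_M\Pi^\circ$ corresponds to a reduction. Minimality gives $\Pi=\Pi^\circ$.

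*Proof of (U1).* Let $f\in C(P)$ be invariant, and fix a section $\tau$ of $\kappa$. By (F2),
$$\Delta(l,g)=\max_{h\in\Pi_{\kappa l}}|f(l,gh)-f(\tau\kappa l,h)|$$
is a continuous invariant function on $P$. Likewise, $l\mapsto\min_g\Delta(l,g)$ is continuous and invariant on $L$. It factors through $M$ and vanishes on $\tau(M)$, so it is zero.

The closed invariant set $\{\Delta=0\}$ therefore has a nonempty fibre over every $l$. With $m=\kappa l$, this fibre is a left coset of
$$\{k\in\Pi_m: f(\tau m,kh)=f(\tau m,h)\text{ for all }h\in\Pi_m\}.$$
So $\{\Delta=0\}$ corresponds to a reduction, and minimality forces $\Delta\equiv0$. Hence $f(l,g)=f(\tau\kappa l,1)$. ∎

From now on, $(\Pi,c)$ is any universal pair.

**Lemma 4.3.** *Let $W\to M$ be an open bundle with trivial $G$-action. Every continuous invariant map $f$ from $P\times_MW$ to a compact space factors through $W$.*

*Proof.* We may assume that $f$ is scalar. For each section $\sigma$ of $W$, (U1) gives $f(p,\sigma m)=f(p',\sigma m)$ whenever $p,p'\in P_m$. By Lemma 4.1, the points $\sigma m$ are dense in $W_m$. ∎

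## 5. Proof of Theorem B

An *eigenmap* of an extension $q:K\to L$ is a continuous map $F:K\to\mathbb C^d$, together with a representation $\rho$ of $\Pi$, such that
$$F(tx)=\rho(c(t,qx))F(x).$$

**Lemma 5.1.** *If $q$ is open, there are an open $\Pi$-space $Z$ and a continuous surjective $G$-map $(q,\zeta):K\to L\ltimes_cZ$ such that every eigenmap factors through $\zeta$.*

*Proof.* Let $T$ be the product, over all eigenmaps $F$, of the closed balls of radius $\|F\|_\infty$ in their target spaces. The associated representations make $M\times T$ a $\Pi$-space. Put $\zeta(x)=(\kappa qx,(F(x))_F)$ and $Z=\zeta(K)$. Then $\zeta(tx)=c(t,qx)\zeta(x)$.

For real $\varphi\in C(M\times T)$, the function
$$(l,h)\mapsto\max_{x\in K_l}\varphi(h^{-1}\zeta(x))$$
is invariant on $P$, and it is continuous by (F2). Such maxima determine a compact set. So by (U1), the set $h^{-1}\zeta(K_l)$ depends only on $\kappa l$.

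It follows that $\zeta(K_l)=Z_{\kappa l}$ and that $Z$ is $\Pi$-invariant. Finally, $Z\to M$ is open because its composition with the surjection $\zeta$ is the open map $\kappa q$. ∎

**The equivalence.** The implication (c)$\Rightarrow$(b) is trivial. For (b)$\Rightarrow$(a), let $c'$ be the given cocycle. Apply Theorem C to the compact groupoid $L\times_MH\times_ML$, which acts by $(l',h,l)(l,z)=(l',hz)$, with $\gamma(t,l)=(tl,c'(t,l),l)$.

Assume (a), and apply Lemma 3.1 to a spectral module. The sets on which $E$ has a given rank are clopen and invariant. On each of them $E$ is unitarily trivial, because $L$ is totally disconnected. Restrict to one such set, trivialize $E$, and extend $u$ by the identity and $F$ by zero. With $b$ as in (U2), $b^{-1}F$ is an eigenmap.

Thus every spectral module lies in the $C(L)$-span of coordinates of eigenmaps. The map in Lemma 5.1 is therefore injective, which proves (c).

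**Morphisms and fixed factors.** Let $(l,z)\mapsto(l,\Phi_l(z))$ be a continuous $G$-map $L\ltimes_cZ\to L\ltimes_cZ'$. The map $(l,h,z)\mapsto h^{-1}\Phi_l(hz)$ is invariant on $P\times_MZ$, where $G$ acts trivially on $Z$. By Lemma 4.3 it equals $\phi(z)$ for a continuous map $\phi$. Taking $h=1$ gives $\Phi_l(z)=\phi(z)$, and then $\phi(hz)=h\phi(z)$. Conversely, every $\Pi$-map induces a $G$-map.

The same argument, applied to $f(l,hz)$ for an invariant function $f$, gives $(L\ltimes_cZ)_{\rm fix}=Z/\Pi$.

If $Z/\Pi=M$, a section of $Z$ identifies $Z$ with $\Pi/U$, where $U$ is the bundle of stabilizers of the section. By (F1), every $\Pi$-map $\Pi/U\to\Pi/U'$ has the form $hU_m\mapsto ha(m)U'_m$ for a section $a$ of $\Pi$. It is bijective exactly when $a^{-1}Ua=U'$. ∎

**Corollary 5.2.** *If $(\Pi',c')$ is another universal pair, there is an isomorphism of group bundles $\alpha:\Pi\to\Pi'$ such that $c'$ is cohomologous to $\alpha\circ c$.*

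*Proof.* By Theorem B, each of $P$ and $P'=L\ltimes_{c'}\Pi'$ is a quotient of the other over $L$, and every $G$-map $P\to P$ over $L$ is bijective. So there is an isomorphism $(l,h)\mapsto(l,\Phi_l(h))$ from $P$ to $P'$.

The map $(l,h,k)\mapsto\Phi_l(h)^{-1}\Phi_l(hk)$ is invariant on $P\times_M\Pi$. By Lemma 4.3, $\Phi_l(hk)=\Phi_l(h)\alpha(k)$ for a continuous map $\alpha$, which is necessarily a fibrewise group isomorphism. With $b(l)=\Phi_l(1)$, equivariance reads $c'(t,l)=b(tl)\alpha(c(t,l))b(l)^{-1}$. ∎

## 6. Proof of Theorem A

### 6.1 Skew-products have relative discrete spectrum

**Proposition 6.1.** *Let $L'$ be any compact $G$-space, $H$ any group bundle over $L'_{\rm fix}$, $Z$ any $H$-space and $c'$ any cocycle. Give $L'\ltimes_{c'}Z$ any Radon probability measure for which the projection to $L'$ is an extension of systems, for example any invariant measure. Then this extension has relative discrete spectrum.*

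*Proof.* Take $C,\rho,F$ from Theorem D, with $C$ so small that $E$ is trivial. Let $\chi$ be a continuous function supported in the interior of $C$. Then
$$(\chi F)\circ t=1_C\,\rho(c'(t,\cdot))\,\chi F.$$
So the coordinates of $\chi F$ generate an invariant $\mathrm L^\infty(L')$-module. By Theorem D and Stone–Weierstrass, the finite sums of these modules have dense union in $\mathrm L^2$. ∎

Now let $L$ be the Stone model of $Y$. We write $E_M$ and $E_N$ for the conditional expectations onto $C(M)$ and $C(N)$.

The definition of $X(N,U)$ makes sense for every subgroup bundle $U$, open or not. Indeed, $\nu_m(g)=(E_Mg)(m)$ is a continuous disintegration of $\nu$ over $M$. Combining it with Haar measure on $\Pi_m$ and passing to the quotient gives $\Pi_m$-invariant measures $\beta_m$ on the fibres of $\Pi_N/U\to M$. They depend continuously on $m$ by (F4).

The measure of $X(N,U)$ has conditional measures $\beta_{\kappa l}$ over $L$. Hence the action is nonsingular, its Radon–Nikodym derivatives come from $Y$, and $E_Y$ is equivariant. By Proposition 6.1, $X(N,U)$ has relative discrete spectrum. It is a factor of $X(N,1)$, where $1$ denotes the trivial subgroup bundle. Its marginal measure on $\Pi_N/U$ has full support, by (F4) and (F5).

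### 6.2 Measurable eigenmaps

An *eigenmap* of an extension $X$ of $Y$ is an element $F\in\mathrm L^\infty(X)^d$, with a representation $\rho$ of $\Pi$, such that $F\circ t=\rho(c(t,\cdot))F$. These are the continuous eigenmaps of the Stone model of $X$. Put $e_\rho(m)=\int_{\Pi_m}\rho(h)\,dh$. This function is continuous by (F4).

**Lemma 6.2.** *For an eigenmap $F$, the function $e_\rho F$ is invariant and $E_YF=E_M(e_\rho F)$.*

*Proof.* Invariance follows from $e_\rho\rho(h)=e_\rho$. The continuous function $A=E_YF$ satisfies $A(tl)=\rho(c(t,l))A(l)$. Apply (U1) to $(l,h)\mapsto\rho(h)^{-1}A(l)$. It shows that $A$ factors through $M$ and that $e_\rho A=A$. Hence $A=E_M(e_\rho A)=E_M(e_\rho F)$. ∎

**Lemma 6.3.** *If $X$ has relative discrete spectrum, the $\mathrm L^\infty(Y)$-span of the coordinates of its eigenmaps is dense in $\mathrm L^2(X)$.*

*Proof.* Let the entries of a column $f\in\mathrm L^\infty(X)^d$ generate an invariant module. Then $f\circ t=A_tf$ for matrices $A_t$ over $\mathrm L^\infty(Y)$. The Gram matrix $Q=E_Y(ff^*)$ satisfies $Q\circ t=A_tQA_t^*$. Using both $t$ and $t^{-1}$, we see that its rank is invariant. Since $f$ vanishes where $Q$ does, it suffices to work on the invariant set where the rank is a fixed $r\ge1$.

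Diagonalize measurably: $Q=VDV^*$, where $V$ is a $d\times r$ matrix with orthonormal columns and $D$ is positive diagonal. Put
$$S=D^{-1/2}V^*,\qquad T=VD^{1/2},\qquad g=Sf.$$
Here $T$ is bounded. The function $S$ may be unbounded, but the action extends to all a.e. finite measurable functions. Since $E_Y|(1-VV^*)f|^2=0$, we have $f=Tg$. Also $E_Y(gg^*)=1$.

Now $g\circ t=u_tg$, where $u_t=(S\circ t)A_tT$, and
$$u_tu_t^*=(SQS^*)\circ t=1.$$
The relation $E_Y(gg^*)=1$ shows that $u_t$ is determined by $g\circ t=u_tg$, so $u$ is a cocycle. Outside our invariant set, extend $u_t$ by the identity and $g$ by zero. Since $\mathrm L^\infty(Y)=C(L)$, we obtain a continuous unitary cocycle. Take $b$ as in (U2).

The function $|g|$ is invariant, so $F_k=1_{\{|g|\le k\}}b^{-1}g$ is a bounded eigenmap. Finally, $TbF_k=1_{\{|g|\le k\}}f$ converges to $f$ in $\mathrm L^2$. ∎

**Lemma 6.4.** *Let $U$ be a subgroup bundle of $\Pi_N$.*

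1. *The invariant algebra of $X(N,U)$ is $C(N)$.*
2. *If $U$ is open, the eigenmaps of $X(N,U)$ are exactly the continuous equivariant maps on $\Pi_N/U$. These are the maps $\rho(h)v(n)$ with $v$ continuous and $v(n)$ fixed by $\rho(U_n)$.*
3. *With $U^\circ$ formed over $N$, the projection $X(N,U^\circ)\to X(N,U)$ is an isomorphism of systems.*

*Proof.* (1) It suffices to treat $U=1$. Let $f$ be bounded and invariant. After subtracting $E_Nf$, we may assume that $E_Nf=0$.

For $g\in C(N)$, a representation $\rho$ and a vector $\xi$, the function $F=f\,g(n)\rho(h)\xi$ is an eigenmap. By Lemma 6.2,
$$E_YF=E_M(f\,g\,e_\rho\xi)=0.$$
So $f$ has integral zero against every product $a(l)g(n)\rho_{ij}(h)$ with $a\in C(L)$. By Corollary 2.1 and Stone–Weierstrass, these products span a dense subspace of the continuous functions. Hence $f=0$.

(2) Continuous equivariant maps are eigenmaps. Conversely, lift an eigenmap $F$ to $X(N,1)$. There $\rho(h)^{-1}F$ is invariant, so by (1) we have $F=\rho(h)v(n)$ with $v$ continuous.

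Right translation by a section $\sigma$ of $U$ preserves the measure and fixes the lift of $F$. Thus $\rho(\sigma n)v(n)=v(n)$ almost everywhere, and hence everywhere by continuity and full support. By Lemma 4.1, the points $\sigma n$ are dense in $U_n$.

(3) Let $\rho(h)v(n)$ be a continuous equivariant map on $\Pi_N/U^\circ$. The sets
$$A_k=\{n:\ |\rho(u)v(n)-v(n)|\ge1/k\text{ for some }u\in U_n\}$$
are closed. Suppose that $A_k$ contains a nonempty clopen set. Then (F1) gives a section of $U$ that moves $v(n)$ on that set. This is impossible, since sections take values in $U^\circ$. So each $A_k$ is nowhere dense, and hence null.

By regularity, there are compact sets $C_j$ disjoint from $\bigcup_kA_k$ with $\nu(C_j)\to1$. By (F5), we may replace them by their interiors, which are clopen. The maps $1_{C_j}(n)\rho(h)v(n)$ are then continuous on $\Pi_N/U$, and they converge in $\mathrm L^2$ to $\rho(h)v(n)$.

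Thus the closed $C(L)$-submodule $\mathrm L^2(X(N,U))$ of $\mathrm L^2(X(N,U^\circ))$ contains the coordinates of all equivariant maps. By Corollary 2.1, it is the whole space. ∎

### 6.3 The classification

**Part 1.** In view of Proposition 6.1 and Lemma 6.4(1), it remains to represent a given extension $X$ with relative discrete spectrum. Let $(K,\mu)$ be its Stone model, and let $N=K_{\rm fix}$ carry the image measure $\nu$.

By (F5), $K\to L$ is open. So Lemma 5.1 gives a surjection $K\to L\ltimes_cZ$. By Lemma 6.3, it induces an isomorphism of systems when the target carries the image of $\mu$.

Invariant functions are eigenmaps for the trivial representation, so they factor through $Z$. Theorem B now gives $Z/\Pi=N$. Choose a section of $Z\to N$, and let $U_n$ be the stabilizer of its value at $n$. This identifies $Z$ with $\Pi_N/U$.

We check that the image of $\mu$ is the measure of $X(N,U)$. Take $a\in C(L)$ and an equivariant map $F$ on $Z$. The function $e_\rho F$ factors through $N$. By Lemma 6.2, the integral of $aF$ for either measure is
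$$\int_N(E_Ma)\,e_\rho F\,d\nu.$$
By Corollary 2.1, the two measures agree. Finally, Lemma 6.4(3) lets us replace $U$ by the open bundle $U^\circ$.

**Part 2.** The displayed maps are well defined and equivariant. They preserve the measure because $E_M(g\circ\theta)=E_Mg$ for $g\in C(N')$ and Haar measure is right invariant.

Conversely, let $J:\mathrm L^\infty(X(N',U'))\to\mathrm L^\infty(X(N,U))$ be a factor map over $Y$. Write $Z=\Pi_N/U$ and $Z'=\Pi_{N'}/U'$. By full support, $C(Z)$ and $C(Z')$ embed isometrically in the two $\mathrm L^\infty$ algebras.

The map $J$ takes eigenmaps to eigenmaps with the same representation. By Lemma 6.4(2) and Corollary 2.1, it maps $C(Z')$ into $C(Z)$. This restriction is composition with a continuous map $\phi:Z\to Z'$, which lies over $M$ because $J$ fixes $C(M)$.

For every equivariant map $F'$ on $Z'$, the map $F'\circ\phi$ is equivariant for the same representation. Such maps $F'$ separate points, so $\phi$ is a $\Pi$-map. The algebras $C(L)$ and $C(Z')$ generate an $\mathrm L^2$-dense subalgebra, so $J$ is induced by $(l,z)\mapsto(l,\phi z)$.

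On orbit spaces, $\phi$ induces a continuous measure-preserving map $\theta:N\to N'$ over $M$. By (F1), there is a section $a$ of $\Pi_N$ with
$$\phi(n,U_n)=(\theta n,a(n)U'_{\theta n}).$$
Equivariance gives the stated formula and the inclusion $a(n)^{-1}U_na(n)\subseteq U'_{\theta n}$.

**Part 3.** If $J$ is an isomorphism, then $\phi$ is a homeomorphism. So $\theta$ is a homeomorphism, and the inclusions of stabilizers are equalities.

Conversely, given $\theta$, consider
$$R=\{(n,a)\in\Pi_N:\ a^{-1}U_na=U'_{\theta n}\}.$$
By Lemma 4.1, $R$ is defined by the conditions
$$a^{-1}\sigma(n)a\in U'_{\theta n},\qquad a\,\sigma'(\theta n)\,a^{-1}\in U_n,$$
for all sections $\sigma$ of $U$ and $\sigma'$ of $U'$. Hence $R$ is closed. It maps onto $N$ by hypothesis, so (F1) gives a section of $R$. The corresponding map in part 2 is a measure-preserving homeomorphism.

**Part 4.** By Lemma 6.4(1), $X(N,U)$ is relatively ergodic exactly when $\pi$ is a homeomorphism. The first two assertions therefore follow from parts 1 and 3.

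Let $X'$ be an intermediate factor of $X(M,U)\to Y$. It is a relatively ergodic extension of $Y$. The conditional expectation onto it is characterized by
$$E_Y(fg)=E_Y((E_{X'}f)g)\qquad\text{for all }g\in\mathrm L^\infty(X').$$
So $E_{X'}$ is equivariant and $\mathrm L^\infty(Y)$-linear. It maps finitely generated invariant modules to such modules, and hence $X'$ has relative discrete spectrum.

By parts 1 and 2, $X'\cong X(M,U')$, and the factor map is $hU_m\mapsto ha(m)U'_m$. Therefore $\mathrm L^\infty(X')=\mathrm L^\infty(X(M,V))$ for the open subgroup bundle $V=aU'a^{-1}\supseteq U$.

Clearly $V\subseteq V'$ implies $\mathrm L^\infty(X(M,V'))\subseteq\mathrm L^\infty(X(M,V))$. Conversely, assume this inclusion of algebras. By Lemma 6.4(2), every equivariant map $\rho(h)v(m)$ on $\Pi/V'$ has $v(m)$ fixed by $\rho(V_m)$. These maps separate the points of $\Pi/V'$, so $V\subseteq V'$. ∎

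**Remark.** In [EJK, Theorem 5.11], the subgroup bundle is also core-free and the cocycle is ergodic in a groupoid sense. Both refinements follow from Theorem A.

For ergodicity, let $\mathcal S$ be the closed subsemigroupoid of $L\times_M\Pi\times_ML$ generated by the triples $(tl,c(t,l),l)$. It contains the units and is closed under inversion. Its orbits on $P$ form a closed equivalence relation containing the $G$-orbits. By (U1), its classes are the fibres $P_m$, so $\mathcal S$ is the whole groupoid.

For core-freeness, divide $\Pi$ and $U$ by the bundle of cores $\bigcap_hhU_mh^{-1}$, which is closed by Lemma 4.1. Openness and (U1) pass to the quotients, and the skew-product is unchanged.
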